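\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=2cm,paper=a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Explosion and Stable Scaling Limits of Line Models\\ in Dimension Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the nearest-neighbour random walk on $\Z^d$, $d\ge3$, whose jump rates are constant along each axis-parallel line and i.i.d.\ between lines, with tail index $\alpha<1$ in all directions. We prove that the walk explodes if and only if $\alpha<1/3$. For $\alpha\in(1/3,1)$, $\alpha\neq1/2$, we prove that in almost every environment the rescaled walk converges, in finite-dimensional distributions, to a symmetric stable L\'evy process of index $\min(2\alpha,3-1/\alpha)$. For $\alpha>1/2$ the limit has independent coordinates and is expressed through the capacity of a line. For $\alpha<1/2$ it depends on the law of the rates only through their tail.
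\end{abstract}

\section{Introduction}

\subsection{Overview}

Give each axis-parallel line $\ell$ of $\Z^d$ a weight $\omega_\ell\ge1$. The weights are i.i.d., with
\[
\P(\omega_\ell>u)\sim a\,u^{-\alpha},\qquad u\to\infty .
\]
The \emph{line model} is the continuous-time walk $X$ which crosses each edge of $\ell$ at rate $\omega_\ell$. It is a random conductance model in a stationary ergodic environment. Such walks converge to Brownian motion under moment conditions \cite{ADS}. For i.i.d.\ edge conductances bounded below, they do so whatever the upper tail \cite{BD}. The line model with $\alpha<1$ is a basic example in which to ask what replaces Brownian motion when neither moments nor independence are available.

Deuschel and Elad Altman \cite{DE} studied this question for $d=2$. They proved non-explosion under a condition which, for equal tails, reads $\alpha>1/3$, and they conjectured that it is sharp. When only one direction is heavy-tailed they also found the scaling limit, a continuous process in a medium that remains random.

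In higher dimension, earlier work concerns the layered model of Deuschel and Fukushima \cite{DF1,DF2}, where only the lines of one direction are random. The transverse motion is then a simple random walk, so the model reduces to a random walk in random scenery, whose annealed limits are known \cite{KS,CGP}. It is observed in \cite{DF2} that heavy lines act like long jumps.

We treat the fully degenerate model in $d\ge3$, where no such reduction is available. Our first result, Theorem~\ref{thm:expl}, is that
\[
X\text{ explodes}\quad\Longleftrightarrow\quad\alpha<1/3 .
\]
Our main result, Theorem~\ref{thm:main}, is that for $\alpha\in(1/3,1)\setminus\{1/2\}$ and almost every $\omega$,
\[
\big(T^{-1/\beta}X(Tt)\big)_{t\ge0}\Longrightarrow (Z(t))_{t\geq0},\qquad \beta=\min\Big(2\alpha,\,3-\frac1\alpha\Big),
\]
where $Z$ is a non-degenerate symmetric $\beta$-stable L\'evy process. In contrast with the limit found in \cite{DE}, the environment averages out completely and the limit is a pure jump process.

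The exponent can be guessed as follows. Suppose that the walk leaves a line of weight $L$ for good at rate $\mu$, after travelling a distance $n=\sqrt{L/\mu}$. A crossing line of weight $y$, which itself leaks at rate $\mu$, has effective conductance about $\sqrt{y\mu}$. Averaging over crossing lines gives $\mu\approx\E[\sqrt{\omega_\ell\wedge L}]^2$. This is of order $1$ if $\alpha>1/2$ and of order $L^{1-2\alpha}$ if $\alpha<1/2$. By reversibility, lines of weight $L$ are entered at rate $\mu L^{-\alpha}\approx n^{-\beta}$.

For $\alpha>1/2$, a macroscopic jump uses a single line. For $\alpha<1/2$, the distance $n$ is also the spacing between crossing lines of weight $L$. A jump is then an excursion in an infinite, scale-invariant network of lines. This is the harder case.

The proof has three main ingredients. The first is a growth bound for first-passage percolation with speeds constant along lines, the Brochette model of Marivain \cite{M}. It provides cut-off functions of the optimal energy. The second is a polynomial variance bound, which makes the result quenched. The third, for $\alpha<1/2$, is a Hardy inequality obtained by the sprinkling device of percolation theory. It shows that intermediate time scales do not contribute to the limit.

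Nonlocal limits produced by highly conducting fibres are known in deterministic homogenization \cite{BB,CS}. Our formula for $\alpha>1/2$ is a mixture of symbols of the type found in \cite{BB}. Quenched stable limits are known for conductance models with long-range jumps \cite{CKW}. We know of no earlier quenched stable L\'evy limit for a nearest-neighbour walk among stationary ergodic conductances.

We prove no scaling limit at the boundary values $\alpha=1/3,\,1/2,\,1$. For $\alpha<1/2$ we obtain the symbol of $Z$ as the limit of a variational problem, and not in closed form.

\subsection{Outline of the article}

Section 2 introduces the model and the basic estimates. Section 3 proves the explosion criterion, and Section 4 the scaling limit. Section 5 is an appendix containing the proof of the growth bound.

\subsection{Notations}

We write $\|x\|$ for the $1$-norm, $\ell_i(x)$ for the line through $x$ in direction $e_i$, and $\omega_i(x)$ for its weight. We abbreviate $\omega_i=\omega_i(0)$. The weight of an edge $\{x,z\}$ is $\omega(x,z)$, and $\nabla_iu(x)=u(x+e_i)-u(x)$. The hitting time of a set $A$ is $H_A=\inf\{t\ge0:X(t)\in A\}$, and $\zeta_m$ is an independent exponential time of rate $m$. The symbols $\lesssim$ and $\asymp$ hide constants which depend on $d$, on the law of the weights, and on parameters declared fixed.

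\section{The model}

\begin{assumption}\label{ass}
We have $d\ge3$. The weights are i.i.d., $\omega_\ell\ge1$, and $\P(\omega_\ell>u)\sim au^{-\alpha}$ for some $a>0$ and $\alpha\in(0,1)$.
\end{assumption}

Let $P^\omega_x$ be the law of the minimal Markov chain with generator
\[
\mathcal L^\omega u(x)=\sum_{i=1}^d\omega_i(x)\big(u(x+e_i)-2u(x)+u(x-e_i)\big),
\]
and let $\mathbf P=\int\P(d\omega)P_0^\omega$. Lines may carry additional i.i.d.\ marks. A function $f$ of the environment is identified with the stationary field $f(x)=f(\tau_x\omega)$, where $\tau_x$ is the shift.

Let $A_K$ be the union of the lines of weight larger than $K$. Until $H_{A_K}$, the walk agrees with the walk in the truncated environment $\omega\wedge K$. We put
\[
\gamma(K)=\E\big[\sqrt{\omega_1\wedge K}\big]^2 .
\]
This is of order $K^{1-2\alpha}$, $(\log K)^2$ or $1$ according as $\alpha<1/2$, $\alpha=1/2$ or $\alpha>1/2$.

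\subsection{The environment seen from the walker}

We use the reversibility of the environment process, as in \cite{KV}. For $\theta\in\R^d$ and $m>0$, set $\nabla_i^\theta f=e^{\ii\theta_i}f(e_i)-f(0)$ and
\[
\cE_\theta(f)=\sum_i\E\big[\omega_i|\nabla^\theta_if|^2\big],\qquad
G(m,\theta)=\inf_{f\in L^2(\P)}\big\{\cE_\theta(f)+m\E|f-1|^2\big\}.
\]
We write $\cE=\cE_0$. The next lemma holds for any nonnegative i.i.d.\ weights.

\begin{lemma}\label{lem:var}
Suppose that the walk does not explode. Then $U_t^\theta F=E_0^\omega[e^{\ii\theta\cdot X(t)}F(\tau_{X(t)}\omega)]$ is a strongly continuous semigroup of self-adjoint contractions on $L^2(\P)$. The infimum defining $G$ is attained at $f_{m,\theta}=E_0^\omega[e^{\ii\theta\cdot X(\zeta_m)}]$, and
\begin{equation}\label{eq:G}
G(m,\theta)=m(1-\E f_{m,\theta})\le m .
\end{equation}
If the weights are bounded and $A$ is a stationary set of sites, then $h=P_0^\omega(H_A<\zeta_m)$ satisfies
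\begin{equation}\label{eq:cap}
m\E h=\cE(h)+m\E h^2=\min\{\cE(\chi)+m\E\chi^2:\ \chi=1\text{ on }A\}.
\end{equation}
\end{lemma}

\begin{proof}
For bounded weights, $U^\theta$ has a bounded generator with quadratic form $-\cE_\theta$. The functions $f_{m,\theta}$ and $h$ solve the Euler--Lagrange equations of the two problems. Testing these equations against $f_{m,\theta}$ and $1-h$ gives the values of the minima.

In general, truncate at $K$ and let $K\to\infty$. The semigroups converge strongly and the minimisers converge pointwise. By Fatou's lemma, the functional at $f_{m,\theta}$ is at most the limit of the truncated minima, which is at most $G(m,\theta)$.
\end{proof}

\subsection{Martingale property}

In the environment $\omega\wedge K$, the coordinate $X_i$ is a martingale with bracket $2\int_0^t(\omega_i\wedge K)(X(s))\,ds$. Stationarity and Doob's inequality give, for that walk,
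\begin{equation}\label{eq:doob}
\mathbf E\Big[\sup_{t\le\zeta_m}\|X(t)\|^2\Big]\lesssim K^{1-\alpha}/m .
\end{equation}

\subsection{Cut-off functions}

Give each line a \emph{speed} $r_\ell\in[0,\infty)$ and declare it a \emph{target} with probability $p$. These data are i.i.d.\ between lines, but may be dependent on a given line. Crossing an edge of $\ell$ takes time $1/r_\ell$. Let $D$ be the resulting passage time, and let $B(I)=\{y:D(I,y)<1\}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:ball}
Suppose that $16d\,\E r_\ell\le s$.
\begin{enumerate}
\item[(i)] $\E|B(x)|\le2e^s$, and $B(x)$ meets a target with probability at most $2dpe^s$.
\item[(ii)] Let $s=1$. Condition on the data of $q$ given lines, none of them a target and all of speed at most $\varrho$. If $I$ is a segment of at most $1+\varrho$ sites, then $\E|B(I)|\le C_q(1+\varrho)$, and $B(I)$ meets a target with probability at most $C_q\,p(1+\varrho)$.
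\item[(iii)] Let $s=1$ and let all speeds be at most $N\ge1$. If $I$ is a segment of at most $2N+1$ sites, then $\E|B(I)|^q\le C_qN^q$ for every integer $q\geq1$.
\end{enumerate}
The constants $C_q$ depend only on $q$ and $d$.
\end{lemma}

The \emph{cut-off of a set} $A$ is the function $\chi=(1-D(\cdot,A))_+$. Its gradient on $\ell$ is at most $1\wedge r_\ell^{-1}$. We call
\[
r_\ell=\frac{\sqrt{\omega_\ell\wedge K}}{16d\sqrt{\gamma(K)}}
\]
the \emph{$K$-speeds}. For these we may take $s=1$, and $(\omega\wedge K)|\nabla\chi|^2\lesssim\gamma(K)$ on every edge.

Let $\chi_K$ be the cut-off of $A_K$ for the $K$-speeds. It is constant on lines of weight larger than $K$. Hence (i) and \eqref{eq:cap} give
\begin{gather}
\P(\chi_K>0)\lesssim K^{-\alpha},\qquad \cE(\chi_K)\lesssim\gamma(K)K^{-\alpha},\label{eq:chi}\\
\mathbf P(H_{A_K}<\zeta_m)\lesssim K^{-\alpha}\big(1+\gamma(K)/m\big).\label{eq:hit}
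\end{gather}
Cut-offs will be applied through the identity
\begin{equation}\label{eq:prod}
\nabla_i^\theta\big(1+\chi(f-1)\big)=\chi\nabla_i^\theta f+(1-\chi)(e^{\ii\theta_i}-1)+e^{\ii\theta_i}(f(e_i)-1)\nabla_i\chi .
\end{equation}

\subsection{Staircases}\label{sec:stair}

Lower bounds on energies come from paths which climb to heavier and heavier lines. We need them in two settings. In the first, $\tilde\omega=\omega$ and $\mathcal F$ is the trivial $\sigma$-field. In the second, $\omega=\omega^-\vee\tilde\omega$ for two independent environments satisfying Assumption~\ref{ass}, and $\mathcal F=\sigma(\omega^-)$.

Let $\pi(x)$, $x\in\Z^d$, be a shift-covariant family of finite sets of edges, determined by $\tilde\omega$. Let $\mathsf N(e)=\#\{x:e\in\pi(x)\}$. For any stationary field $F\ge0$ on the edges,
\begin{equation}\label{eq:mt}
\Big\|\E\Big[\sum_{e\in\pi(0)}F(e)\Big|\mathcal F\Big]\Big\|_2\le\sum_i\|\mathsf N(\{0,e_i\})\|_2\,\|F(\{0,e_i\})\|_2 .
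\end{equation}
To see this, test against an $\mathcal F$-measurable $\varphi\ge0$ with $\|\varphi\|_2=1$. By stationarity we obtain $\sum_i\E[F(\{0,e_i\})\sum_{x:\{0,e_i\}\in\pi(x)}\varphi(x)]$. Now apply the Cauchy--Schwarz inequality, and then Minkowski's inequality conditionally on $\tilde\omega$.

Put $\beta_0=3-1/\alpha$ and $K_j=2^{j/\alpha}$. Call $\ell$ a \emph{$j$-line} if $\tilde\omega_\ell\ge K_j$. This has probability $\asymp2^{-j}$, and every line is a $0$-line. For a field $u$ such that $|\nabla u|$ is stationary, set
\[
\mathsf E_j(u)=K_j\sum_i\E\big[|\nabla_iu|^2;\ \omega_i\ge K_j\big].
\]
We say that $\pi$ has \emph{level} $j$ if it uses only $j$-lines and $\E\mathsf N(e)^2\lesssim2^{3j}$. In that case \eqref{eq:mt} yields
\begin{equation}\label{eq:level}
\Big\|\E\Big[\sum_{e\in\pi(0)}|\nabla u(e)|\,\Big|\mathcal F\Big]\Big\|_2\lesssim2^{j\beta_0/2}\,\mathsf E_j(u)^{1/2}.
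\end{equation}

Consider the $(e_1,e_2)$-plane through $x$. Let $c_j(x)$ be the intersection of the first vertical $j$-line weakly to the right of $x$ with the first horizontal $j$-line weakly above $x$. Thus $c_0(x)=x$. Let $\pi_j(x)$ be the path from $c_j(x)$ to $c_{j+1}(x)$ which goes right and then up.

For this family, $\mathsf N(e)$ is at most the product of three independent variables. One is the indicator that $e$ lies on a $j$-line. The other two are geometric with mean $O(2^j)$: they are the distances from $e$ to the preceding $j$-line or $(j+1)$-line, to the left and below. So $\pi_j$ has level $j$.

\begin{lemma}\label{lem:poinc}
Let $W=\sum_i\E[\omega_i|\nabla_iu|^2]$. If $\alpha<1/3$, then $\E|u(c_j(0))-u(0)|\lesssim W^{1/2}$ for all $j$. If $\alpha>1/3$, then $\E|u(x)-u(0)|\lesssim\|x\|^{\beta_0/2}W^{1/2}$ for all $x$.
\end{lemma}

\begin{proof}
Since $\mathsf E_k(u)\le W$, \eqref{eq:level} gives $\E|u(c_j(0))-u(0)|\lesssim W^{1/2}\sum_{k<j}2^{k\beta_0/2}$. This proves the first claim.

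For the second, it suffices to treat $x=Re_1$ with $2^j\le R<2^{j+1}$. The horizontal segments from $c_j(z)$ to $c_j(z+Re_1)$ form a family of level $j$. Indeed, $\mathsf N(e)$ is bounded as above, with one geometric variable replaced by $R$. Now join $0$ to $x$ through $c_j(0)$ and $c_j(x)$.
\end{proof}

\section{Explosion and non-explosion}

\begin{theorem}\label{thm:expl}
Under Assumption~\ref{ass}, the walk explodes $\mathbf P$-almost surely if $\alpha<1/3$. It is $\mathbf P$-almost surely conservative if $\alpha\ge1/3$.
\end{theorem}

\begin{proof}
The rates are bounded before $H_{A_K}$. For non-explosion it is therefore enough that $\mathbf P(H_{A_K}<\zeta_1)\to0$. For $\alpha>1/3$ this follows from \eqref{eq:hit}.

For $\alpha=1/3$, \eqref{eq:chi} shows that $\chi_K\to0$ in $L^2$ with bounded energy. So $\chi_K\to0$ weakly for the Hilbert norm $(\cE(\chi)+\E\chi^2)^{1/2}$. By Mazur's lemma, some finite convex combinations of the $\chi_K$ have arbitrarily small norm. Each of them equals $1$ on $A_K$ for $K$ large, and \eqref{eq:cap} concludes.

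Let $\alpha<1/3$ and $h=P_0^\omega(H_{A_K}<\zeta_m)$. Since $h=1$ on $A_K$, its energy is the same for $\omega$ and for $\omega\wedge K$. Thus $\cE(h)\le m$ by \eqref{eq:cap}. If $K_j>K$ then $h(c_j(0))=1$, so Lemma~\ref{lem:poinc} gives $1-\E h\le C\sqrt m$ uniformly in $K$.

With probability at least $1-C\sqrt m$, the walk therefore hits every $A_K$ before $\zeta_m$. On this event it explodes. Let $m\to0$.
\end{proof}

\section{Scaling limit results}

\subsection{The result}

Let $\ell=\Z e_1$, and let $\cG$ be generated by the weights of the other lines parallel to $\ell$. The \emph{capacity per unit length} of $\ell$ is
\begin{equation}\label{eq:kappa}
\kappa=\E[\eta\,|\,\cG],\qquad \eta=\sum_{z\sim0,\ z\notin\ell}\omega(0,z)P^\omega_z(H_\ell=\infty).
\end{equation}
The conditioning appears because the environment is not ergodic under the shift along $\ell$.

\begin{theorem}\label{thm:main}
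Let Assumption~\ref{ass} hold with $\alpha\in(1/3,1)\setminus\{1/2\}$, and let $\beta=\min(2\alpha,3-1/\alpha)$. There is a deterministic, even, $\beta$-homogeneous function $\Psi(\xi)\asymp|\xi|^\beta$ on $\R^d$ with the following property. For $\P$-a.e.\ $\omega$, the finite-dimensional distributions of $(T^{-1/\beta}X(Tt))_{t\ge0}$ under $P_0^\omega$ converge, as $T\to\infty$, to those of the L\'evy process $Z$ with $E[e^{\ii\xi\cdot Z(t)}]=e^{-t\Psi(\xi)}$.
\begin{enumerate}
\item[(a)] If $\alpha>1/2$, then $\kappa$ is integrable and bounded away from zero, and
\begin{equation}\label{eq:Psi1}
\Psi(\xi)=\frac{a\pi\alpha}{\sin\pi\alpha}\,\E[\kappa^{1-\alpha}]\sum_{i=1}^d|\xi_i|^{2\alpha}.
\end{equation}
\item[(b)] If $\alpha<1/2$, then
\begin{equation}\label{eq:Psi2}
\Psi(\xi)=\lim_{\sigma\downarrow0}\lim_{n\to\infty}n^\beta G(\sigma n^{1-\beta},\xi/n),
\end{equation}
and the function $a^{-1/\alpha}\Psi$ depends only on $d$ and $\alpha$.
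\end{enumerate}
\end{theorem}

\begin{remark}
The convergence cannot hold in the Skorohod $J_1$ topology, since the jumps of the rescaled walk tend to zero while $Z$ is discontinuous.
\end{remark}

From now on $\alpha$ is as in the theorem. The real parameter $n\to\infty$ is the spatial scale, and
\[
L=n^{\max(2,1/\alpha)},\qquad \mu=L/n^2\asymp\gamma(L),\qquad \lambda=n^{-\beta}=\mu L^{-\alpha},\qquad\theta=\xi/n .
\]
We first show that $f_{\lambda,\theta}$ is close to its mean. We then identify the limit of the mean in each of the two cases.

\subsection{Self-averaging}

\begin{proposition}\label{prop:var}
There is $c>0$ such that $\Var f_{\lambda,\theta}\lesssim n^{-c}$, uniformly in $\theta$.
\end{proposition}

\begin{proof}
Fix a small $\delta>0$, and set
\[
K=n^\delta L,\qquad N=\lceil n^{1+\delta}\rceil,\qquad R=\lfloor n^{\beta/\beta_0-\delta}\rfloor,\qquad\Lambda=[-N,N]^d\cap\Z^d .
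\]
Note that $R\le n$. Let $u(x)=E^\omega_x[e^{\ii\theta\cdot X(\zeta_\lambda)}]=e^{\ii\theta\cdot x}f_{\lambda,\theta}(x)$. Let $w$ be the same expectation for the walk with weights $\omega\wedge K$ that uses only the edges inside $\Lambda$. By \eqref{eq:doob} and \eqref{eq:hit}, $\E|u(x)-w(x)|\lesssim n^{-c}$ for $|x|_\infty\le N/2$.

Let $\bar w(z)$ be the average of $w$ over $z+[0,R)^d$. Since $\cE_\theta(f_{\lambda,\theta})\le\lambda$, Lemma~\ref{lem:poinc} gives
\begin{equation}\label{eq:avg}
\E|u(z)-\bar w(z)|\lesssim n^{-c}+(R^{\beta_0}\lambda)^{1/2}\lesssim n^{-c'},\qquad |z|_\infty\le N/4 .
\end{equation}
Now $|u|\le1$ and $\Var u(z)=\Var f_{\lambda,\theta}$. So it suffices to find one such $z$ with $\Var\bar w(z)\lesssim n^{-c}$.

We use the Efron--Stein inequality \cite{ES}: the variance of a function of independent variables is at most half the sum of its mean square changes when one variable is resampled.

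\textbf{Resampling one line.} The function $w$ minimises
\[
\lambda\sum_{x\in\Lambda}|w(x)-e^{\ii\theta\cdot x}|^2+\sum_{e\subset\Lambda}(\omega(e)\wedge K)|\nabla w(e)|^2 .
\]
Call the minimum $J$, so that $J\le\lambda|\Lambda|$. Resample a line $\ell'$, obtaining $w'$ and $J'$, and put $v=w-w'$. Let $Q(v)=\lambda\sum|v|^2+\sum(\omega\wedge K)|\nabla v|^2$, computed with the smaller of the two weights on $\ell'$. Inserting the minimiser for the larger weight into the functional for the smaller one gives
\[
Q(v)\le|J-J'| .
\]

Let $\chi$ be the cut-off of $I=\ell'\cap\Lambda$ for the $K$-speeds, which are at most $N$ for large $n$. Off $\ell'$ the function $v$ is $\lambda$-harmonic, so $|v|$ is $\lambda$-subharmonic there. Hence $Q(|v|,1-\chi)\le0$, and
\begin{equation}\label{eq:l1}
\Big(\lambda\sum_x|v(x)|\Big)^2=Q(|v|,1)^2\le Q(\chi)Q(v)\lesssim\gamma(K)\,|B(I)|\,|J-J'| .
\end{equation}
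By Lemma~\ref{lem:ball}(iii), $|B(I)|\le n^\delta N$ outside an event whose probability is smaller than any power of $n$. On that event we use $|v|\le2$.

\textbf{Summing over lines.} As a function of $Y=\omega_{\ell'}\wedge K$, the minimum $J$ is concave and nondecreasing. Moreover $Y\partial J(Y)$ is the energy of $w$ on $\ell'$. With the other weights fixed,
\[
\E|J-J'|=2\int_1^K\partial J(t)\,\P(Y\le t)\P(Y>t)\,dt\lesssim\E[Y\partial J(Y)] .
\]
Since $\partial J$ is nonincreasing, the last bound reduces to
\[
\int_1^s\P(Y\le t)\P(Y>t)\,dt\lesssim\E[Y;Y\le s],\qquad s\ge1 .
\]
For bounded $s$, the left side is at most $s\P(Y\le s)$. For large $s$, both sides are of order $(s\wedge K)^{1-\alpha}$. It follows that $\sum_{\ell'}\E|J-J'|\lesssim\lambda|\Lambda|$.

\textbf{Conclusion.} Young's inequality gives $\sum_z|\bar v(z)|^2\le R^{-d}(\sum_x|v(x)|)^2$. By the Efron--Stein inequality and \eqref{eq:l1}, the average of $\Var\bar w(z)$ over $|z|_\infty\le N/4$ is
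\[
\lesssim\frac{n^\delta\gamma(K)N}{\lambda R^d}+\frac1n .
\]
At $\delta=0$, the exponent of $n$ in the first term is $2-d<0$ if $\alpha<1/2$. If $\alpha>1/2$ it is $1+2\alpha-2d\alpha^2/(3\alpha-1)$. This is negative too, because $(1+2\alpha)(3\alpha-1)=6\alpha^2+\alpha-1<6\alpha^2$. Any small enough $\delta$ therefore works.
\end{proof}

\subsection{Case $\alpha>1/2$}

\begin{proposition}\label{prop:high}
Let $\alpha>1/2$. Then $\kappa$ is integrable and bounded away from zero, and $\E f_{\lambda,\theta}\to1/(1+\Psi(\xi))$ with $\Psi$ given by \eqref{eq:Psi1}.
\end{proposition}

\begin{proof}
Fix $\xi$, and let $s_i=|e^{\ii\theta_i}-1|^2$ and $b_n=\E f_{\lambda,\theta}$.

\textbf{Step 1: the trace on $\ell$.} In the environment $\omega\wedge K$, for $m\le1$ and $x,x'\in\ell$, define
\begin{align*}
\mathsf j(x,x')&=\sum_{z\sim x,\,z\notin\ell}(\omega(x,z)\wedge K)\,P_z(H_\ell<\zeta_m,\ X(H_\ell)=x'),\\
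\eta_m^K&=m+\sum_{z\sim0,\,z\notin\ell}(\omega(0,z)\wedge K)\,P_z(\zeta_m<H_\ell).
\end{align*}
These do not depend on $\omega_\ell$, and $\mathsf j$ is symmetric.

Consider fields satisfying $w(\omega,x+e_1)=e^{\ii\theta_1}w(\tau_{e_1}\omega,x)$. For these, put
\begin{align*}
\cJ(w)&=\tfrac12\,\E\Big[\sum_{x\in\ell}\mathsf j(0,x)|w(x)-w(0)|^2\Big|\cG\Big],\\
Q^K_m(w)&=\E\Big[\sum_{x:\,x_1=0}\Big(m|w(x)|^2+\sum_i(\omega_i(x)\wedge K)|\nabla_iw(x)|^2\Big)\Big|\cG\Big],
\end{align*}
where the edge of $\ell$ is omitted from the last sum. Given $\cG$, the shift $\tau_{e_1}$ preserves the law of the lines other than $\ell$ and is ergodic. With $\phi(x)=e^{\ii\theta_1x_1}$, the Dirichlet principle reads
\begin{equation}\label{eq:dir}
\min\{Q_m^K(w):\ w=\phi\text{ on }\ell\}=\E[\eta_m^K|\cG]+\cJ(\phi).
\end{equation}
Indeed, the form is bounded and coercive, and its minimiser is bounded by one and $m$-harmonic off $\ell$. Summation by parts then gives the value. For $\theta=0$ the minimiser is $h_m^K(x)=P_x(H_\ell<\zeta_m)$.

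The variable $\eta_m^K$ is at most the $1$-capacity of $\{0\}$ in the environment $\omega$. Using the cut-off of $\{0\}$ with speeds $\sqrt{\omega}/(16d\,\E\sqrt{\omega_1})$, this capacity is at most $C|B(0)|$. By Lemma~\ref{lem:ball}(i), all the $\eta_m^K$ are thus dominated by one integrable variable.

Let $\eta_m$, $h_m$ and $Q_m$ be the untruncated objects. Letting $K\to\infty$, Fatou's lemma gives
\begin{equation}\label{eq:Qh}
Q_m(h_m)\le\E[\eta_m|\cG],
\end{equation}
and the right side decreases to $\kappa\in L^1$ as $m\downarrow0$.

The infinite staircase $\bigcup_j\pi_j(0)$, drawn in the $(e_2,e_3)$-plane, is independent of $\cG$. Its resistance $\mathcal R$ satisfies $\E\mathcal R\lesssim\sum_j2^j/K_j<\infty$. Along it, $h_m$ starts from $1$ and tends to $0$. So \eqref{eq:Qh} gives $\kappa\ge\E[1/\mathcal R]>0$.

\textbf{Step 2: choice of the truncation.} Take $K=Mn^2$. For fixed $M$ and $m$, dominated convergence gives
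\[
s_1\sum_{x:\,x_1=0}\E\big[(\omega_1(x)\wedge K)h_m(x)^2\big]\longrightarrow0 .
\]
Let $M=M_n\le\log n$ tend to infinity so slowly that this remains true for every $m\in\{1,\frac12,\frac13,\dots\}$, and likewise in the other directions.

From now on $\mathsf j$ and $\cJ$ refer to this $K$ and to the mass $\lambda$, and $\eta^{(n)}=\eta_\lambda^K$. By \eqref{eq:hit}, $\mathbf P(H_{A_K}<\zeta_\lambda)\to0$. Hence $\eta^{(n)}\to\eta$ in probability, and in $L^1$ by domination.

Insert $w=\phi h_m$ in \eqref{eq:dir}, and note that $|\nabla_1(\phi h)(x)|^2=|\nabla_1h(x)|^2+s_1h(x)h(x+e_1)$ for real $h$. With \eqref{eq:Qh}, this gives $\limsup_n\E\cJ(\phi)\le\E\eta_m-\E\eta$. Letting $m\to0$,
\begin{equation}\label{eq:J0}
\E\cJ(\phi)\longrightarrow0 .
\end{equation}

\textbf{Step 3: dependence on the weight of $\ell$.} Let $u^y(x)=E_x[e^{\ii\theta\cdot X(\zeta_\lambda)}]$, computed in the truncated environment with weight $y\in[1,K]$ on $\ell$. The Markov property at $H_\ell$ gives
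\begin{equation}\label{eq:trace}
y\big(2u^y(0)-u^y(e_1)-u^y(-e_1)\big)+\sum_{x\in\ell}\mathsf j(0,x)\big(u^y(0)-u^y(x)\big)+\eta^{(n)}u^y(0)=\rho ,
\end{equation}
where $\rho$ does not depend on $y$ and $|\rho|\le\eta^{(n)}$. Multiplying by $\overline{u^y(0)}$ and taking expectations,
\begin{equation}\label{eq:en}
y\,\E|\nabla_1u^y(0)|^2+\E\cJ(u^y)\le\E\eta^{(n)}\lesssim1 .
\end{equation}
Next take the conditional expectation of \eqref{eq:trace} given $\cG$. The second term becomes $\cJ(u^y,\phi)$, which tends to zero in $L^1$ by \eqref{eq:J0} and \eqref{eq:en}. With $\varphi_y=\E[u^y(0)|\cG]$, we get
\begin{equation}\label{eq:cav}
ys_1\varphi_y+\E[\eta\,u^y(0)|\cG]=\E[\rho|\cG]+o(1)\quad\text{in }L^1,\text{ uniformly in }y .
\end{equation}

We use \eqref{eq:cav} twice. First average it over $y$ distributed as $\omega_\ell\wedge K$. The first term is $O(K^{1-\alpha}/n^2)=o(1)$. The second is $\kappa b_n+o(1)$, by Proposition~\ref{prop:var} and since $\mathbf P(H_{A_K}<\zeta_\lambda)\to0$. So $\E[\rho|\cG]=\kappa b_n+o(1)$.

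Now let $y\ge n$. By \eqref{eq:en}, $u^y(0)$ is asymptotically invariant under $\tau_{e_1}$ in $L^2$, and it is bounded by one. We may therefore replace $\eta$ in \eqref{eq:cav} by its average over any fixed number of shifts. By the ergodic theorem we may then replace it by $\kappa$. Thus
\begin{equation}\label{eq:phi}
(\kappa+ys_1)\varphi_y=\kappa b_n+o(1)\quad\text{in }L^1,\text{ uniformly in }y\in[n,K].
\end{equation}

\textbf{Step 4: conclusion.} Let $f^K$ be $f_{\lambda,\theta}$ for the truncated environment. The expectation of its resolvent equation is
\[
1-\E f^K=\lambda^{-1}\sum_is_i\,\E[(\omega_i\wedge K)f^K].
\]
The weights $\omega_i<n$ contribute $O(n^{\alpha-1})$. For the others we use \eqref{eq:phi}. Its error contributes $o(1)$, since $\kappa$ is bounded below and $\lambda^{-1}\E[1\wedge\omega_is_i]\lesssim1$. Let $Y$ be distributed as $\omega_1\wedge K$ and independent of $\kappa$. Then
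\[
1-b_n=b_n\,\lambda^{-1}\sum_i\E\frac{\kappa Ys_i}{\kappa+Ys_i}+o(1).
\]
Finally, by dominated convergence,
\[
\lambda^{-1}\E\frac{\kappa Ys_i}{\kappa+Ys_i}=n^{2\alpha}\,\E\int_0^K\frac{\kappa^2s_i\,\P(\omega_1>t)}{(\kappa+ts_i)^2}\,dt\longrightarrow a\,\E[\kappa^{1-\alpha}]\,|\xi_i|^{2\alpha}\int_0^\infty\frac{t^{-\alpha}\,dt}{(1+t)^2},
\]
and the last integral equals $\pi\alpha/\sin\pi\alpha$.
\end{proof}

\subsection{Case $1/3<\alpha<1/2$}

Here $L=n^{1/\alpha}$, $\beta=\beta_0$, and $\mu=n^{1-\beta}=n\lambda$. A macroscopic jump lasts a time of order $1/\mu$, and jumps are separated by times of order $1/\lambda$. We first prove convergence on the time scale $1/\mu$. We then show that the time scales in between contribute nothing.

\subsubsection{The time scale of one jump}

Put $\Phi_n(\sigma,\xi)=\lambda^{-1}G(\sigma\mu,\xi/n)$. By \eqref{eq:chi}, the test function $1-\chi_L$ gives
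\begin{equation}\label{eq:Phibd}
\Phi_n(\sigma,\xi)\lesssim1+\sigma+|\xi|^2 .
\end{equation}

\begin{lemma}\label{lem:local}
The limit $\Phi(\sigma,\xi)=\lim_n\Phi_n(\sigma,\xi)$ exists. It depends on the law of the weights only through $a$ and $\alpha$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and $\xi$. By \eqref{eq:G} and \eqref{eq:hit}, truncating the weights at $ML$ changes $\Phi_n$ by $O(M^{-\alpha}+M^{1-3\alpha})$. We may therefore fix $M\geq1$ and replace $\omega$ by $\omega\wedge ML$.

For $\eps<1/2$, call a line \emph{heavy} if its weight exceeds $\eps L$, and \emph{light} otherwise. Let $\Phi_n^\eps\le\Phi_n$ be the value obtained by giving weight zero to the light lines.

\textbf{Step 1: light lines are negligible.} We claim that
\begin{equation}\label{eq:light}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}(\Phi_n-\Phi_n^\eps)=0 .
\end{equation}
Let $f$ be the minimiser for $\Phi_n^\eps$, restricted to $A_{\eps L}$. Then $|f|\le1$ and $\mu\,\E[|f-1|^2;0\in A_{\eps L}]\lesssim\lambda$. We extend $f$ to $\Z^d$ and then cut it off.

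Rank the lines by weight, breaking ties by independent uniform marks. Each light line is divided into intervals by its crossings with lines of higher rank. Let $\mathrm{gap}(e)$ be the length of the interval containing a light edge $e$.

A site outside $A_{\eps L}$ is interior to an interval of the highest line through it. From that site, jump to one of the two endpoints with mean displacement zero, and iterate. Extend $f$ by its expected value at the first site of $A_{\eps L}$ reached, counting $0$ if there is none. The extension is affine on each interval. So $|f|\le1$, and $|\nabla f(e)|\le2/\mathrm{gap}(e)$ on light edges.

Call a segment of a light line of weight $y$ \emph{short} if its length lies in $[1,n(y/L)^2]$ and both its endpoints lie on other lines of weight at least $y$. The expected number of short segments starting at $0$ is
\[
\lesssim\E\big[\omega_1^{-2\alpha}\,n(\omega_1/L)^2;\ \omega_1\le\eps L\big]\lesssim\eps^{2-3\alpha}n^{-2}.
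\]
Let $\chi'$ be the cut-off of the union of the short segments, for the $ML$-speeds. These speeds are $O(n)$. Apply Lemma~\ref{lem:ball}(ii), conditioning on the three lines that make a segment short. By stationarity,
\begin{equation}\label{eq:short}
\P(\chi'>0)\lesssim\eps^{2-3\alpha}/n,\qquad\cE(\chi')\lesssim\eps^{2-3\alpha}\lambda .
\end{equation}

Fix $\delta\in(\eps,1)$ and let $S=\{\chi_{\delta L}>0\}$. Put $r(y)=\sqrt{y/\mu}$, so that $\E r(\omega_1)\lesssim1$ and $\E[r(\omega_1);\omega_1\le\eps L]\lesssim\eps^{1/2-\alpha}$. Condition on the weights of at most $d$ lines, the largest being $y$. Then Lemma~\ref{lem:ball}(ii) gives
\begin{equation}\label{eq:S}
\P(x\in S\mid\text{these weights})\le C_\delta(1+r(y))/n .
\end{equation}
For $y>\delta L$ this bound is trivial.

If $0\in S\setminus A_{\eps L}$, some light line through $0$ has speed larger than one. Also $\omega|\nabla\chi_{\delta L}|^2\lesssim\omega\wedge\mu$, and $(y\wedge\mu)(1+r(y))\le2\mu r(y)$. Hence \eqref{eq:S} implies
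\begin{equation}\label{eq:S2}
\mu\,\P(0\in S\setminus A_{\eps L})+\E\big[\omega_i|\nabla_i\chi_{\delta L}|^2;\ \omega_i\le\eps L\big]\le C_\delta\,\eps^{1/2-\alpha}\lambda .
\end{equation}

Set $\chi=\chi_{\delta L}(1-\chi')$. Let $e=\{0,e_i\}$, and condition on $\omega_i=y\le\eps L$. An interval of length $k$ containing $e$ has $k$ possible positions, and its endpoints lie on two lines with weights $\omega',\omega''\ge y$. By \eqref{eq:S},
\[
\P(\mathrm{gap}(e)=k,\ 0\in S\mid\omega_i=y)\le\frac{C_\delta k}n\,\E\big[1+r(\omega')+r(\omega'');\ \omega',\omega''\ge y\big]\le\frac{C_\delta\,k\,y^{-\alpha}}n .
\]
We use this for $n(y/L)^2<k\le y^\alpha$. For smaller $k$ we have $\chi(0)=0$. For larger $k$ we use $\mathrm{gap}(e)^{-2}\le y^{-2\alpha}$ together with \eqref{eq:S} and $r(y)\le y^\alpha$. Altogether,
\begin{equation}\label{eq:S3}
\E\big[\omega_i\chi^2|\nabla_if|^2;\ \omega_i\le\eps L\big]\le\frac{C_\delta}n\,\E\Big[\omega_i^{1-\alpha}\log\frac L{\omega_i};\ \omega_i\le\eps L\Big]\le C_\delta\,\eps^{1-2\alpha}\log(1/\eps)\,\lambda .
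\end{equation}

Now test $\Phi_n$ with $1+\chi(f-1)$ and use \eqref{eq:prod}. The first term of \eqref{eq:prod} on heavy edges, together with the mass term on $A_{\eps L}$, costs at most $\lambda\Phi_n^\eps$. The other costs are as follows, where $o_\eps(1)\to0$ as $\eps\to0$ for fixed $\delta$, uniformly in large $n$.
\begin{itemize}
\item The first term on light edges and the mass term off $A_{\eps L}$ cost $o_\eps(1)\lambda$. This follows from \eqref{eq:S2}, \eqref{eq:S3} and $|\theta|^2\E[\omega_i;\omega_i\le\eps L]\lesssim\eps^{1-\alpha}\lambda$.
\item The second term costs $\lesssim|\theta|^2\big(\E[\omega_i;\omega_i\le\delta L]+ML\,\P(\chi'>0)\big)\lesssim(\delta^{1-\alpha}+o_\eps(1))\lambda$.
\item In the third term, $\nabla\chi_{\delta L}$ on heavy edges costs $\lesssim\gamma(\delta L)\,\E[|f-1|^2;0\in A_{\eps L}]\lesssim\delta^{1-2\alpha}\lambda$. The rest costs $o_\eps(1)\lambda$, by \eqref{eq:short} and \eqref{eq:S2}.
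\end{itemize}
Apply the triangle inequality, and let $n\to\infty$, then $\eps\to0$, then $\delta\to0$. This proves \eqref{eq:light}.

\textbf{Step 2: convergence of the heavy network.} Fix $\eps$, and let $X$ be the walk on the heavy lines. By \eqref{eq:G},
\[
\Phi_n^\eps=\sigma n\,\E\big[1-E_0[e^{\ii\theta\cdot X(\zeta_{\sigma\mu})}];\ 0\in A_{\eps L}\big].
\]
A line is heavy with probability $\sim a\eps^{-\alpha}/n$, and its weight divided by $L$ then converges in law. It thus suffices to prove convergence of the mean of $E_0[e^{\ii\theta\cdot X(\zeta_{\sigma\mu})}]$ conditionally on $\ell_i(0)$ being heavy.

Call the crossings of heavy lines \emph{nodes}, and the segments between consecutive nodes \emph{links}. Explore the network inside $[-bn,bn]^d$, starting from $\ell_i(0)$. For each heavy line found, reveal all the lines of each coordinate plane that contains it. This reveals all of its nodes.

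A plane contains $O(n)$ lines meeting the box. During a bounded number of steps, only boundedly many lines of a new plane have been revealed before. So the newly found heavy lines of that plane, with rescaled positions and weights, converge to independent Poisson processes.

Each new line has one new fixed coordinate, and with probability tending to one all these coordinates are distinct and nonzero. On that event, a new plane contains no previously found heavy line except the one from which it was reached. The incidences are then determined by the genealogy of the exploration.

Now let $b\to\infty$. For each $k$, the network within $k$ links of $0$ converges in law, jointly with its directions, its lengths divided by $n$ and its weights divided by $L$. The limit has positive finite lengths, and its law depends only on $d,\alpha,a,\eps,M$.

Consider the trajectories making at most $k$ moves between distinct nodes before $\zeta_{\sigma\mu}$. By the Markov property, their contribution is a finite sum of products of exit and killing expectations for the walk on the links around one node, or on the initial link. On each link these solve a second-order difference equation with constant coefficients, at diffusive scale since $L/n^2=\mu$. They converge whenever the rescaled lengths and weights converge to positive limits.

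It remains to check that the number of moves is tight. The expected number of links of length at most $\delta n$ starting at $0$ is $O(\delta/n^2)$. As in \eqref{eq:short}, the cut-off of their union has support of probability $O(\delta/n)$ and energy $O(\delta\mu/n)$. By \eqref{eq:cap}, the walk meets such a link before $\zeta_{\sigma\mu}$ with probability $O(\delta/n)$, hence with conditional probability $O(\delta)$.

Each move along a longer link is an increment of size at least $\delta n$ of the martingale $X$ between two stopping times. Since $E_0|X(\zeta_{\sigma\mu})|^2\le2dML/(\sigma\mu)\lesssim n^2$, the expected number of such moves is $O(\delta^{-2})$. This proves tightness. So $\Phi_n^\eps$ converges, and \eqref{eq:light} completes the proof.
\end{proof}

Define $\Psi(\xi)=\lim_{\sigma\downarrow0}\Phi(\sigma,\xi)$, which exists by monotonicity. This is \eqref{eq:Psi2}. Since $\Phi_n(\sigma,t\xi)=t^\beta\Phi_{n/t}(\sigma t^{1-\beta},\xi)$, the function $\Psi$ is $\beta$-homogeneous. It is even, and $\Psi(\xi)\lesssim|\xi|^\beta$ by \eqref{eq:Phibd}.

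Multiplying all weights by $t\ge1$ multiplies $a$ by $t^\alpha$ and $\Psi$ by $t$. Therefore
\begin{equation}\label{eq:a}
a^{-1/\alpha}\Psi\ \text{ depends only on $d$ and $\alpha$.}
\end{equation}

\subsubsection{A Hardy inequality}

Fix $\varsigma\in(0,1)$, and let $F$ be the distribution function of the weights. Write $\omega=\omega^-\vee\tilde\omega$, where $\omega^-$ and $\tilde\omega$ are independent with distribution functions $F^{1-\varsigma}$ and $F^\varsigma$. Both satisfy Assumption~\ref{ass}, with constants $(1-\varsigma)a$ and $\varsigma a$. We are in the second setting of Section~\ref{sec:stair}.

\begin{lemma}\label{lem:hardy}
Let $g^+$ be a function of the environment, bounded by a fixed constant, and let $g=\E[g^+|\omega^-]$. For all $i$ and $j$,
\[
\E\big[(\omega_i^-)^{1-2\alpha}|g|^2;\ K_j\le\omega_i^-<K_{j+1}\big]\lesssim\sum_{k\le j}2^{-\beta(j-k)/2}\,\mathsf E_k(g^+)+2^{-\beta j}\big(\E|g^+|^2+2^{-j}\big).
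\]
\end{lemma}

\begin{proof}
We may take $i=1$ and $j$ large. Call $x$ \emph{marked} if $K_j\le\omega_1^-(x)<K_{j+1}$. This has probability $p\lesssim2^{-j}$. Choose an integer $R\asymp2^j$ with $Rp\le1/2$, and let $\Sigma=\{0\}\times\{0,\dots,R-1\}^2\times\{0\}^{d-3}$.

The marked points of $\Sigma$ are the edges of a subcritical random bipartite graph, whose vertices are the rows and columns of $\Sigma$. Given that $x$ is marked, its component contains a cycle with probability at most $CR^{-1}\sum_kk^2(Rp)^k\lesssim2^{-j}$. This follows by counting the subgraphs through $x$ that consist of a cycle and a path attached to it. Such points contribute $O(2^{-2j})$ to $\E[|g|^2;\,0\text{ marked}]$.

In each tree component choose a root, and assign each edge to its endpoint farther from the root. Each remaining marked point thus receives a row or a column of its own.

Suppose that $x$ receives its row in direction $e_2$, and let $z$ be in that row. Join $z$ to $c_j(z)$ by the staircase. Then follow the vertical $j$-line through $c_j(z)$ to $\ell_1(x)$, and follow $\ell_1(x)$ back to $x$.

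The second piece lies in the set $\pi'(z)$ of edges of that vertical line with ordinates between $z_2-R$ and $c_j(z)_2+R$. This family has level $j$, by the same count as for $\pi_j$. The third piece is the set $\pi''(x)$ of edges from $x$ to the first vertical $j$-line weakly to its right. For this family $\E\mathsf N(e)^2\lesssim2^{2j}$.

Taking conditional expectations, $|g(x)|\le V(z)+V'(x)$, where
\begin{align*}
V(z)&=\E\Big[|g^+(z)|+\sum_{k<j}\sum_{e\in\pi_k(z)}|\nabla g^+(e)|+\sum_{e\in\pi'(z)}|\nabla g^+(e)|\ \Big|\ \omega^-\Big],\\
V'(x)&=\E\Big[\sum_{e\in\pi''(x)}|\nabla g^+(e)|\mathbf 1_{\{\omega(e)\ge K_j\}}\ \Big|\ \omega^-\Big].
\end{align*}
By \eqref{eq:level} and \eqref{eq:mt},
\[
\|V\|_2\lesssim\|g^+\|_2+\sum_{k\le j}2^{\beta k/2}\mathsf E_k(g^+)^{1/2},\qquad\|V'\|_2^2\lesssim2^{(\beta-1)j}\,\mathsf E_j(g^+).
\]
Columns are treated in the same way, using the $(e_1,e_3)$-planes.

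Square the bound on $|g(x)|$, average over $z$, and sum over $x$. Each row and each column is used at most once. Taking expectations and dividing by $R^2$ gives
\[
\E[|g|^2;\,0\text{ marked}]\lesssim2^{-j}\Big(\|g^+\|_2+\sum_{k\le j}2^{\beta k/2}\mathsf E_k(g^+)^{1/2}\Big)^2+2^{-2j}.
\]
Multiply by $K_{j+1}^{1-2\alpha}\asymp2^{(1-\beta)j}$, and apply the Cauchy--Schwarz inequality to the sum over $k$.
\end{proof}

\subsubsection{From one jump to the macroscopic time scale}

\begin{proposition}\label{prop:low}
Let $1/3<\alpha<1/2$. Then $\E f_{\lambda,\theta}\to1/(1+\Psi(\xi))$, and $\Psi(\xi)\gtrsim|\xi|^\beta$.
\end{proposition}

\begin{proof}
Fix $\xi$, and consider a subsequence along which $\E f_{\lambda,\theta}\to b$.

The function $f_{\sigma\mu,\theta}$ has energy at most $\lambda\Phi_n(\sigma,\xi)$. It tends to $1$ in $L^2$, since $\mu/\lambda\to\infty$. Testing $G(\lambda,\theta)$ with its multiples gives
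\[
1-b\le\min_t\{t^2\Phi(\sigma,\xi)+(1-t)^2\}=\frac{\Phi(\sigma,\xi)}{1+\Phi(\sigma,\xi)} .
\]
Letting $\sigma\to0$, we get $b\ge1/(1+\Psi(\xi))>0$.

Set $f^+=f_{\lambda,\theta}/b$. By Proposition~\ref{prop:var} and \eqref{eq:G},
\begin{equation}\label{eq:fplus}
f^+\to1\text{ in }L^2,\qquad\lambda^{-1}\cE_\theta(f^+)\to(1-b)/b .
\end{equation}
For the opposite bound on $b$, we must show that $\Psi(\xi)\le(1-b)/b$. We do so by turning $f^+$ into a test function for $\Phi_n$ in the environment $\omega^-$.

Let $g^+=f^+-1$ and $g=\E[g^+|\omega^-]$. By Jensen's inequality, the $\theta$-energy of $1+g$ in the environment $\omega^-$ is at most $\cE_\theta(f^+)$. With $j_n=\lfloor\log_2n\rfloor$,
\[
\sum_{j\le j_n}\mathsf E_j(g^+)\lesssim\cE_\theta(f^+)+|\theta|^2L^{1-\alpha}\lesssim\lambda .
\]
Along a further subsequence, $\lambda^{-1}\mathsf E_{j_n-k}(g^+)$ converges for each $k\ge0$, and the limits are summable in $k$. Sum Lemma~\ref{lem:hardy} over the relevant values of $j$. For all $0<\eps'<\eps<1/2$ we obtain
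\begin{equation}\label{eq:tail}
\limsup_n\lambda^{-1}\E\big[(\omega_i^-)^{1-2\alpha}|g|^2;\ \eps'L\le\omega_i^-\le\eps L\big]\le t(\eps),
\end{equation}
where $t(\eps)$ does not depend on $\eps'$ and tends to zero with $\eps$.

Let $\chi$ be the cut-off of the union of the lines with $\omega^->\eps L$, for the speeds
\[
r=\delta\,(\omega^-)^\alpha\min\Big(1,\frac{\omega^-}{\eps'L}\Big)^{1/2-\alpha}\mathbf 1_{\{\omega^-\le\eps L\}} .
\]
These satisfy $16d\,\E r\le C_0\delta\log(1/\eps')$. Fix $\delta$ such that $C_0\delta=1/2-\alpha$. Lemma~\ref{lem:ball}(i) then gives
\begin{equation}\label{eq:supp}
\P(\chi>0)\lesssim\eps^{-\alpha}(\eps')^{\alpha-1/2}/n .
\end{equation}
On lines with $\eps'L\le\omega^-\le\eps L$ we have $\omega^-|\nabla\chi|^2\lesssim(\omega^-)^{1-2\alpha}$. On lighter lines $\omega^-|\nabla\chi|^2\lesssim(\eps')^{1-2\alpha}\mu$, and on heavier lines $\chi=1$.

Apply \eqref{eq:prod} to $1+\chi g$ in the environment $\omega^-$. After division by $\lambda$, the three terms have asymptotic energies at most
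\[
\frac{1-b}b,\qquad C\eps^{1-\alpha},\qquad C\big(t(\eps)+\eps^{-\alpha}(\eps')^{1/2-\alpha}\big).
\]
The last bound uses \eqref{eq:tail} and \eqref{eq:supp}. The mass term $\lambda^{-1}\sigma\mu\,\E|\chi g|^2$ is at most $\sigma C(\eps,\eps')$, by \eqref{eq:supp}.

Let $n\to\infty$, then $\sigma\to0$, then $\eps'\to0$, and finally $\eps\to0$. We find that the function $\Psi$ of the environment $\omega^-$ is at most $(1-b)/b$ at $\xi$. By \eqref{eq:a}, this reads $(1-\varsigma)^{1/\alpha}\Psi(\xi)\le(1-b)/b$. Letting $\varsigma\to0$ proves the convergence.

For the lower bound, let $\xi\ne0$ and choose $x\in\Z^d$ with $\|x\|\le Cn/|\xi|$ and $|e^{\ii\theta\cdot x}-1|\ge1$. Apply Lemma~\ref{lem:poinc} to $u(x)=e^{\ii\theta\cdot x}f^+(x)$. It gives
\[
\E f^+\le|\E[u(x)-u(0)]|\le C(n/|\xi|)^{\beta/2}\cE_\theta(f^+)^{1/2},
\]
with $C$ independent of $\xi$. By \eqref{eq:fplus}, $\Psi(\xi)\gtrsim|\xi|^\beta$.
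\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The stated properties of $\Psi$ have been proved above.

Let $\nu_n$ be the spectral measure of the constant $1$ for the semigroup $(U^{\xi/n}_{t/\lambda})_{t\geq0}$, so that $\E U^{\xi/n}_{t/\lambda}1=\int e^{-ty}\nu_n(dy)$. Under $\nu_n$, the variable $1/(1+y)$ has mean $\E f_{\lambda,\theta}$ and variance $\Var f_{\lambda,\theta}$. By Propositions~\ref{prop:var}, \ref{prop:high} and \ref{prop:low}, $\nu_n$ converges to the point mass at $\Psi(\xi)$.

For $t$ in a compact interval $I\subset(0,\infty)$, both $e^{-ty}$ and $ye^{-ty}$ are uniformly bounded and uniformly Lipschitz functions of $1/(1+y)$. Hence, for $k=0,1$, the operators $\partial_t^kU^{\xi/n}_{t/\lambda}$ are uniformly bounded on $L^2(\P)$, and
\[
\Var\big(\partial_t^kU^{\xi/n}_{t/\lambda}1\big)\lesssim n^{-c}.
\]

Consider the increments of $X/n$ over $q$ successive time intervals of lengths $t_1/\lambda,\dots,t_q/\lambda$. By the Markov property, their quenched characteristic function at $(\xi^1,\dots,\xi^q)$ is $U^{\xi^1/n}_{t_1/\lambda}\cdots U^{\xi^q/n}_{t_q/\lambda}1$. Let
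\[
\Delta_n(t_1,\dots,t_q)=U^{\xi^1/n}_{t_1/\lambda}\cdots U^{\xi^q/n}_{t_q/\lambda}1-\prod_{l=1}^q\E U^{\xi^l/n}_{t_l/\lambda}1 .
\]
By telescoping, $\Delta_n$ and its mixed derivatives of order at most one in each variable have $L^2(\P)$ norm $O(n^{-c/2})$ on $I^q$. The supremum of a function on a cube is controlled by the integrals of these derivatives. Therefore $\E\sup_{I^q}|\Delta_n|\lesssim n^{-c/2}$.

Along $n_k=k^{4/c}$ these suprema tend to zero almost surely. By Fubini's theorem, the following then holds for a.e.\ $\omega$. For all $q$ and Lebesgue-a.e.\ $(\xi^1,\dots,\xi^q)$, the quenched characteristic function converges along $n_k$ to $\prod_le^{-t_l\Psi(\xi^l)}$, locally uniformly in $(t_l)\in(0,\infty)^q$.

The limit is continuous in $(\xi^1,\dots,\xi^q)$. So this almost everywhere convergence implies weak convergence, also along converging sequences of times. Finally, for $n_k^\beta\le T<n_{k+1}^\beta$,
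\[
T^{-1/\beta}X(Tt)=\frac{n_k}{T^{1/\beta}}\cdot\frac1{n_k}X\Big(n_k^\beta\cdot\frac{T}{n_k^\beta}\,t\Big),
\]
and $T/n_k^\beta\to1$. This gives the convergence as $T\to\infty$.
\end{proof}

\section{Appendix}

\subsection{Proof of the growth bound}

A path may return to a line that it has already used, so the speeds along it are not independent. We replace each path by a record in which every line appears once. Rank the lines by speed, breaking ties by independent uniform marks.

A \emph{certificate} $W$ from $x$ to $y$ has a set of lines $\Lambda(W)$ and a cost $c(W)$, and is defined recursively. The empty certificate goes from $x$ to $x$, has no lines, and costs nothing. Any other certificate is a quadruple $(W',\ell,b,W'')$ in which
\begin{itemize}
\item $W'$ is a certificate from $x$ to some site $z$;
\item $\ell\notin\Lambda(W')$ is a line through $z$;
\item $b\ne z$ is a site on one of the lines of $\Lambda(W')\cup\{\ell\}$;
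\item $W''$ is a certificate from $b$ to $y$ with no line in $\Lambda(W')\cup\{\ell\}$.
\end{itemize}
We then set
\[
\Lambda(W)=\Lambda(W')\cup\{\ell\}\cup\Lambda(W''),\qquad c(W)=c(W')+\|b-z\|/r_\ell+c(W'').
\]
The empty certificate is \emph{ordered}. A nonempty one is ordered if $W'$ and $W''$ are ordered and $\ell$ has the highest rank in $\Lambda(W)$. Put $w(W)=\mathbf 1_{\{W\text{ ordered}\}}e^{-sc(W)}$.

\begin{lemma}\label{lem:cert}
Every self-avoiding path of finite passage time has an ordered certificate with the same endpoints, whose lines are used by the path and whose cost is at most the passage time. Moreover, the sum of $\E w(W)$ over all certificates starting at $x$ with $m$ lines is at most $2^{-m}$.
\end{lemma}

\begin{proof}
We use induction on the length of the path. Let $\ell$ be the highest line that it uses, and let $z$ be the start of its first edge on $\ell$. Let $W'$ be a certificate of the part before $z$. Let $b$ be the end of the last edge of the path that lies on a line of $\Lambda(W')\cup\{\ell\}$. Let $W''$ be a certificate of the part after $b$. The part from $z$ to $b$ takes time at least $\|b-z\|/r_\ell$, which proves the first claim.

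The recursion gives each certificate with $m$ lines the shape of a binary tree with $m$ vertices. There are at most $4^m$ shapes. Fix one, and let $m_v$ be the size of the subtree at a vertex $v$. The lines of a certificate are distinct. We may therefore compute $\E w(W)$ by attaching i.i.d.\ speeds $r_v$ and marks to the vertices.

With these speeds fixed, choose the geometric data in the order left subtree, vertex, right subtree. At $v$, the site $z$ is already determined. There are at most $d$ choices of $\ell$, and $b$ lies on one of at most $m_v$ lines. On any line,
\[
\sum_{b\ne z}e^{-s\|b-z\|/r_v}\le2\sum_{k\ge1}e^{-sk/r_v}\le2r_v/s .
\]
The sum for this shape is thus at most
\[
\E\Big[\mathbf 1_{\{\text{ordered}\}}\prod_v\frac{2d\,m_vr_v}s\Big].
\]
The product $\prod_vr_v$ is symmetric in the speeds. The proportion of rankings in which each vertex is highest in its subtree is $\prod_vm_v^{-1}$. So the expectation equals $(2d\,\E r/s)^m\le8^{-m}$.
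\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ball}]
(i) Each $y\in B(x)$ has a certificate with $w(W)\ge e^{-s}$. Hence $\E|B(x)|\le e^s\sum_m2^{-m}$.

If $B(x)$ meets a target, stop a path at its first site on a target. Its certificate contains no target line. So one of the at most $d$ lines through the endpoint that lie outside $\Lambda(W)$ is a target. This event is independent of $w(W)$ and has probability at most $dp$.

(ii) Let $\Pi$ be the set of conditioned lines. We use certificates whose lines avoid $\Pi$, with two changes. The starting site may be any site of $I$, or any site on a line of $\Pi$ within distance $\varrho$ of $I$. At vertices of the leftmost branch, $b$ may also lie on a line of $\Pi$.

Every self-avoiding path from $I$ of passage time less than one has such a certificate, with the same final site and no greater cost. Suppose first that the path uses no line faster than $\varrho$. It then stays within distance $\varrho$ of $I$, and we take an ordinary certificate of the part after its last edge on $\Pi$. Otherwise its highest line is outside $\Pi$. We then repeat the induction above with a modified $W'$, adding $\Pi$ to the lines that define $b$. The certificate $W''$ is an ordinary one and avoids $\Pi$.

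There are at most $C(q+1)(1+\varrho)$ starting sites. Along the leftmost branch, $m_v$ is replaced by $m_v+q$. These values of $m_v$ are distinct, so the count is multiplied by at most $\prod_{k\le m}(1+q/k)\le(m+1)^q$. This is summable against $2^{-m}$, and both bounds follow as in (i).

(iii) Let $y_1,\dots,y_q\in B(I)$, and let $\Lambda_0$ consist of the line containing $I$. For $k=1,\dots,q$, take a self-avoiding path from $I$ to $y_k$ of passage time less than one. Let $b_k$ be its last site on a line of $\Lambda_{k-1}$. Let $W_k$ be a certificate of the remaining part, with $m_k$ lines, and put $\Lambda_k=\Lambda_{k-1}\cup\Lambda(W_k)$.

The site $b_k$ is within distance $N$ of $I$, so it has at most $(4N+1)|\Lambda_{k-1}|$ possible values. The $W_k$ have disjoint sets of lines, so their weights $w(W_k)$ are independent. By Lemma~\ref{lem:cert},
\[
\E|B(I)|^q\le e^q\sum_{m_1,\dots,m_q\geq0}\ \prod_{k=1}^q(4N+1)(1+m_1+\dots+m_{k-1})\,2^{-m_k}\le C_qN^q .\qedhere
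\]
\end{proof}

\end{document}
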